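\documentclass[preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{High overtones of a $d$-dimensional black hole with an integrable singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically, with error bounds, all the high overtones of a probe scalar field over the $d$-dimensional black hole (BH) with an integrable singularity. The results hold for every $d\geq4$, every angular quantum number $l$ and every value $0<A<1$ of the core parameter. Dong, Zhang, Fu and Wu found numerically that the overtones of this BH oscillate with $A$ for $d>4$ but not for $d=4$, and left the reason open. We prove this distinction for high overtones and trace it to the position of the center in the complex tortoise plane. There are three regimes. Firstly, for $d=4$ the overtones follow an oblique ray, their real parts grow linearly with the overtone number $n$, and they do not oscillate with $A$. Secondly, for $d=5$ they circle the Matsubara frequencies at a distance of order $n^{-1/2}$. Thirdly, for $d\geq6$ they oscillate with an amplitude of order $n^{-1}$ that is independent of $l$. The oscillation occurs for every $l$ and carries the modes through the branch cut. For generic $A$, only a fraction $1/2$ ($d=5$) or $1/2+1/(d-3)$ ($d\geq6$) of them lies on the physical sheet.
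\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most regular black holes (BHs) remove the central singularity at the price of an inner horizon, which is exposed to mass inflation \cite{Poisson}. One way around this difficulty is to allow an integrable singularity, where the curvature diverges but its volume integral stays finite \cite{Lukash,Casadio}. Estrada, Alencar, Crispim and Muniz constructed such a BH in $d$ dimensions \cite{Estrada}. It has a single horizon, and one parameter $A$ measures its departure from the Schwarzschild--Tangherlini solution.

Quasinormal modes (QNMs) are a natural probe of this geometry \cite{Berti}, and the overtones respond to a deformation much more strongly than the fundamental mode \cite{KZ}. Dong, Zhang, Fu and Wu computed the first few scalar quasinormal frequencies (QNFs) of this BH with the pseudo-spectral method \cite{Dong}. For $d>4$ and $l=0$ they saw an outburst of overtones followed by an oscillation in $A$, similar to the Reissner--Nordstr\"om spirals \cite{BK}. They saw none for $d=4$, and none for $l>0$. They left the origin of the difference between $d=4$ and $d>4$ as an open problem.

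The standard analytic tool for high overtones is the monodromy method \cite{MN,AH,NS}. For the Schwarzschild--Tangherlini BH it gives $e^{\omega/T}=-3$, where $T$ is the Hawking temperature. Lan and Wang pointed out that the complex poles of the metric function enter this method for regular BHs \cite{Lan}. The closest analytic work is that of Della Rocca, Pani and Sanna \cite{DPS}. For a broad class of four-dimensional regular BHs they obtained the leading-order condition $e^{\omega/T}=1$, and they observed numerically that $\re\omega$ tends to zero through damped oscillations. When the metric function has a pole at the center, they found instead a generically nonzero limit. An integrable singularity belongs to neither class, because the curvature diverges at the center while the metric function stays finite. In anti-de Sitter space, Liu and Xiao showed that weak reflection from a complex singularity can control the Dirac overtones, and evaluated it by Hankel integrals \cite{LX}.

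Here we find the whole large-frequency scalar spectrum of the BH of Ref.~\cite{Estrada} at fixed $l$. Theorems~\ref{th4} and~\ref{th5} give the frequencies with remainder estimates and show that there are no others. Corollaries~\ref{co4} and~\ref{co5} then prove that the high overtones oscillate with $A$ for $d>4$ and do not for $d=4$. For $d>4$ the leading order is $e^{\omega/T}=1$, and we obtain the amplitude and phase of the oscillation about it. For $d=4$ neither law of Ref.~\cite{DPS} applies, since $\re\omega$ is unbounded. We borrow the monodromy formulation and the Bessel matching from Ref.~\cite{MN}, and the control of errors along progressive paths from Ref.~\cite{Olver}.

Section~\ref{sec2} introduces the wave equation and locates its singular points in the complex tortoise plane. Section~\ref{sec3} states the quantization condition and solves it, first for $d=4$ and then for $d>4$. Section~\ref{sec4} discusses the results and their limits. The connection method that proves the quantization condition is given in Appendix~\ref{app}.

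\section{Scalar field over the black hole}\label{sec2}

We write $p=d-3$ and use units with $2G_dM=1$. The geometry is \cite{Estrada}
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{d-2},\qquad f=1-\frac{1}{A+r^p},\qquad 0<A<1 .
\end{equation}
Its horizon radius and surface gravity are
\begin{equation}
r_h=(1-A)^{1/p},\qquad \kappa=2\pi T=\tfrac p2\,r_h^{p-1}.
\end{equation}
Let $x$ be the tortoise coordinate, $dx=dr/f$, and let a prime denote $d/dx$. For a massless field $\Phi=e^{-i\omega t}r^{-(p+1)/2}\Psi\,Y_{lm}$, the Klein--Gordon equation becomes
\begin{equation}\label{wave}
\Psi''=(k^2+V)\Psi,\qquad k=i\omega,\qquad
V=w'+w^2+\frac{l(l+p)f}{r^2},\qquad w=\frac{p+1}{2}(\ln r)' .
\end{equation}
This is the potential used in Ref.~\cite{Dong}. It is singular at the center $r=0$ and at the poles of $f$, one of which is $r_P=A^{1/p}e^{i\pi/p}$.

The spectrum will be expressed through the constants
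\begin{gather}
h=\frac{\pi}{\kappa},\qquad
\delta=\int_0^{A^{1/p}}\frac{A-t^p}{1-A+t^p}\,dt,\qquad
\alpha=\frac{2\delta}{h}\sin\frac{\pi}{p},\label{const1}\\
g=\frac{p+1}{2}\sqrt{\frac{\pi}{p\,A^{1+1/p}}},\qquad
\nu^2=\frac{p^2}{4}-\frac{A\,l(l+p)}{1-A}.\label{const2}
\end{gather}
Substituting $t=r_hs$ shows that $r_h^{p-1}\delta$ is the integral of $(1+s^p)^{-1}-(1-A)$ from $0$ up to the zero of this integrand. Hence
\begin{equation}\label{dalpha}
\frac{d\alpha}{dA}=\frac p\pi\sin\frac\pi p\,\Big(\frac{A}{1-A}\Big)^{1/p}.
\end{equation}
For $d\geq5$, Euler's beta integral then shows that $\alpha$ increases from $0$ to $1$ as $A$ goes from $0$ to $1$. For $d=5$, $\alpha=\frac2\pi[\arcsin\sqrt A-\sqrt{A(1-A)}]$. For $d=4$ we have $\alpha=0$, $h=2\pi$ and $\delta=-A-\ln(1-A)$.

We continue $x(r)$ from the exterior into the sector $0\leq\arg r\leq\pi/p$. Let $x_C$ and $x_P$ be the images of the center and of $r_P$. The real additive constant in $x$ is fixed by $\re x_P=0$.

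\begin{lemma}\label{geom}
The two points are
\begin{equation}\label{points}
x_P=\tfrac i2(1-\alpha)h,\qquad x_C=x_P+\delta\,e^{i\pi/p}.
\end{equation}
The potential has the following properties.
\begin{enumerate}
\item[(i)] It is holomorphic in the strip $|\im x|<\im x_P$. For small $\eta>0$ it continues to the sector $-\pi/2<\arg(x-x_P)\leq\pi/2+\eta$, where it is $O(x^{-2})$ at infinity.
\item[(ii)] It continues to a holomorphic function of period $ih$ in the half-plane $\Pi$ given by $\re x<-\delta$ for $d=4$ and $\re x<0$ for $d\geq5$. It is $O(e^{2\kappa\re x})$ as $\re x\to-\infty$.
\item[(iii)] Its singular points $x_1,\dots,x_N$ on the boundary of $\Pi$ with $0\leq\im x<h$ are, from bottom to top,
\begin{equation}\label{list}
x_C\ \ (d=4),\qquad x_P,\ x_C,\ \bar x_P+ih\ \ (d=5),\qquad x_P,\ \bar x_P+ih\ \ (d\geq6).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the boundary of the sector. The exterior $r>r_h$ maps onto the real axis. Passing above $r_h$ adds $ih/2$, so the interval from $r_h$ to $0$ maps onto the horizontal half-line from $-\infty+ih/2$ to $x_C$. On the ray $r=te^{i\pi/p}$,
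\[
dx=e^{i\pi/p}\,\frac{t^p-A}{t^p+1-A}\,dt .
\]
Thus $x$ moves a distance $\delta$ in the direction $-e^{i\pi/p}$, reaches $x_P$, and then reverses and goes to infinity. This proves Eq.~\eqref{points}, and $\im x_P>0$ because $\alpha<1$. In the variable $r^p$ the map is of Schwarz--Christoffel type. By the argument principle it is one-to-one onto the slit polygon $\Omega$ bounded by these pieces.

The polygon contains the strip $0<\im x<\im x_P$ and the half-strip $\{\re x<0,\ 0<\im x<h/2\}$. Since $r$ is real on the horizontal edges of the latter, reflection extends $r(x)$ to a function of period $ih$ on $\re x<0$. The potential is singular only at $x_P$, $x_C$ and their reflections. Now $\re x_C=\delta\cos(\pi/p)$ is negative for $d=4$, zero for $d=5$ and positive for $d\geq6$. This gives (ii) and (iii). The decay follows because $e^{2\kappa x}$ is a local coordinate at $r_h$, where $V$ vanishes.

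For $d=4$ the sector in (i) lies in the union of $\Omega$, the real axis and the mirror image of $\Omega$. For $d\geq5$, the part of this union in $\re x>0$ is bounded by the segment $[\bar x_P,x_P]$ and two rays on which $\arg r=\pm\pi/p$. Repeated reflection in the rays continues $r(x)$ to the exterior of the regular $p$-gon whose rightmost side is this segment. (For $p=2$ the polygon is the segment itself.) There $r\neq0$, $f$ is finite, and $r\sim x$ at infinity. This exterior contains the sector in (i) for small $\eta$.
\end{proof}

We also need the local form of the potential. Near $r_P$ we have $x-x_P=\frac12pAr_P(r/r_P-1)^2+\cdots$, and $r/r_P>1$ on the ray $\arg(x-x_P)=\pi/p$. Inversion gives a convergent series in $(x-x_P)^{1/2}$,
\begin{equation}\label{locP}
\frac{p+1}{2}\ln\frac{r}{r_P}=\sqrt{\frac2\pi}\,g\,e^{-i\pi/2p}(x-x_P)^{1/2}+\cdots ,
\end{equation}
and $f/r^2=O(|x-x_P|^{-1/2})$. Near the center, $r=f(0)(x-x_C)+\cdots$ with $f(0)=-(1-A)/A$, so
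\begin{equation}\label{locC}
V=\frac{\nu^2-1/4}{(x-x_C)^2}+O(|x-x_C|^{-1}).
\end{equation}
For $d=4$ and $l=0$ the double pole is absent. In that case $V=r^{-1}f\,df/dr$ gives
\begin{equation}\label{locC0}
V=\frac{1}{A^2(x-x_C)}+O(1).
\end{equation}

\section{Quasinormal modes}\label{sec3}

Let $U$ be the outgoing solution. For $\im\omega>0$ it is defined by $U\sim e^{i\omega x}$ as $x\to+\infty$. We continue it through the positive real axis to the region
\begin{equation}
\mathcal R=\{\im\omega<0,\ \re\omega\geq-1\}=\{\re k>0,\ \im k\geq-1\}.
\end{equation}
The physical sheet is cut along the negative imaginary axis, and its spectrum is symmetric under $\omega\to-\bar\omega$. Thus $\mathcal R$ covers the whole damped spectrum up to this symmetry, together with a strip behind the cut.

A frequency is a QNF if $U$ is ingoing at the horizon, which means that $e^{i\omega x}U$ is analytic in $r$ at $r_h$. The Frobenius exponents of this function are $0$ and $k/\kappa$, with $\re k>0$. It is therefore analytic exactly when it is single-valued, that is, when
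\begin{equation}\label{mono}
U(x+ih)=q\,U(x)\quad\text{in }\Pi,\qquad q=e^{-ikh}=e^{\omega/2T}.
\end{equation}

From now on $d$ and $l$ are fixed, and $A$ ranges over a compact interval $J=[A_-,A_+]\subset(0,1)$. All error terms are uniform for $A\in J$. Powers and logarithms of $k$ take their principal values, and $\varepsilon=|k|^{-1}\ln|k|$.

\begin{proposition}\label{quant}
Fix a sufficiently small $\eta>0$, and let $\omega\in\mathcal R$ be large. There is no QNF with $\arg k\geq\pi/2-2\eta$. For $\arg k<\pi/2-2\eta$ the QNFs are exactly the roots of
\begin{equation}\label{QC}
e^{\omega/T}-1=S_\infty\sum_{j=1}^NS_j\,e^{2k(x_P-x_j)} .
\end{equation}
The coefficients are holomorphic in $\omega$ and continuous in $A$, and they satisfy
\begin{align}
S_\infty&=-ig\,e^{-i\pi/2p}k^{-1/2}[1+O(\varepsilon)],\label{Sinf}\\
S_j&=\begin{cases}
-g\,e^{-i\pi/2p}k^{-1/2}[1+O(\varepsilon)],& x_j=x_P,\\
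g\,e^{i\pi/2p}k^{-1/2}[1+O(\varepsilon)],& x_j=\bar x_P+ih,\\
-2i\cos\pi\nu+O(\varepsilon),& x_j=x_C.
\end{cases}\label{Sj}
\end{align}
For $d=4$ and $l=0$ the last line sharpens to $S_1=-i\pi A^{-2}k^{-1}[1+O(\varepsilon)]$. For $d=4$ the coefficients also extend holomorphically to $A$ in a fixed complex neighborhood of $J$, with the same estimates.
\end{proposition}

The proof is in Appendix~\ref{app}. Each term in Eq.~\eqref{QC} describes a wave reflected once at $x_P$ and once at $x_j$. As a check of the signs, the Schwarzschild--Tangherlini BH has one singular point per period, of the type \eqref{locC} with $\nu=0$. Both factors then equal $-2i$, and we recover $e^{\omega/T}=-3$.

\subsection{Overtones for $d=4$}

Define
\begin{equation}
D=\delta+2\pi i=-A-\ln(1-A)+2\pi i,\qquad
(\mu,B)=\begin{cases}
\big(\frac32,\ \pi^{3/2}A^{-3}\big),& l=0,\\[2pt]
\big(\frac12,\ 2\sqrt\pi A^{-1}\cos\pi\nu\big),& l\geq1 .
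\end{cases}
\end{equation}
For $l\geq1$ we have $\nu^2<1/4$, so $B>0$ in all cases.

\begin{theorem}\label{th4}
Let $d=4$. Outside a bounded set, the QNFs in $\mathcal R$ form one sequence of simple roots, labeled by all sufficiently large integers $n$:
\begin{equation}\label{res4}
\omega_n=\frac1D\left[\pi\Big(n-\frac14\Big)+\frac i2\ln B-\frac{i\mu}{2}\ln\frac{i\pi n}{D}\right]+O\Big(\frac{\ln n}{n}\Big).
\end{equation}
Each derivative of the remainder with respect to $A$ is also $O(n^{-1}\ln n)$.
\end{theorem}

\begin{proof}
Here $N=1$, $x_P-x_1=\delta$ and $g=\sqrt\pi/A$. Multiplying Eq.~\eqref{QC} by $e^{-\omega/T}=e^{4\pi ik}$ gives
\begin{equation}\label{QC4}
1-e^{4\pi ik}=iB\,k^{-\mu}e^{2kD}[1+O(\varepsilon)].
\end{equation}
The left side is bounded in $\mathcal R$, so a root satisfies $\delta\re k-2\pi\im k\leq C\ln|k|$. All large roots therefore lie in a sector $\phi_0<\arg k<\pi/2-2\eta$ with $\phi_0>0$. For small $\phi_0$ and $\eta$ this sector contains the direction $i/D$. In it $e^{4\pi ik}$ is exponentially small, and Eq.~\eqref{QC4} is equivalent to
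\begin{equation}\label{log4}
2kD=2\pi i\Big(n-\frac14\Big)+\mu\ln k-\ln B+E(k)
\end{equation}
for some integer $n$, where $E=O(\varepsilon)$ is holomorphic.

A large solution of Eq.~\eqref{log4} has $k=i\pi n/D+O(\ln|k|)$. Hence $n$ is large and positive, and $|k-i\pi n/D|<\sqrt n$. Conversely, Rouch\'e's theorem gives exactly one solution in this disk for each large $n$, counted with multiplicity. Inserting $\ln k=\ln(i\pi n/D)+O(n^{-1}\ln n)$ yields Eq.~\eqref{res4}.

The same root exists, is simple and obeys the same estimate for complex $A$ near $J$. It is therefore holomorphic in $A$, and Cauchy's inequalities bound the derivatives of the remainder.
\end{proof}

In particular,
\begin{equation}\label{ray}
\frac{\re\omega_n}{n}\to\frac{\pi\delta}{\delta^2+4\pi^2},\qquad
\frac{|\im\omega_n|}{n}\to\frac{2\pi^2}{\delta^2+4\pi^2}.
\end{equation}
The real part grows without bound for every $A>0$. The spacing of the damping rates is smaller than the surface gravity $\kappa=1/2$.

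\begin{corollary}\label{co4}
Let $d=4$. For every $l$ and all large $n$, the damping rate $|\im\omega_n|$ is strictly decreasing in $A$ on $J$, and $\re\omega_n$ has at most one stationary point on $J$.
\end{corollary}

\begin{proof}
The limits \eqref{ray} hold together with two derivatives in $A$, and $d\delta/dA=A/(1-A)>0$. The second limit has a strictly negative derivative. The first has a single stationary point, a nondegenerate maximum at $\delta=2\pi$. These properties pass to $\omega_n$ for large $n$.
\end{proof}

Thus the high overtones do not oscillate in four dimensions. The maximum of the limiting real part is at $1-A=e^{-2\pi-A}$, that is, at $A\approx0.9993$.

\subsection{Overtones for $d>4$}

Define
\begin{equation}\label{XZ}
X_n=-\frac{2g\cos\pi\nu}{\sqrt{n\kappa}}\,e^{-i\pi(n\alpha+1/4)},\qquad
Z_n=\frac{ig^2}{n\kappa}\left(e^{-i\pi/p}-e^{-2\pi in\alpha}\right).
\end{equation}

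\begin{theorem}\label{th5}
Let $d\geq5$. Outside a bounded set, the QNFs in $\mathcal R$ form one sequence of simple roots, labeled by all sufficiently large integers $n$ and continuous in $A$. They are
\begin{align}
\omega_n&=-in\kappa+T\Big[X_n-\frac{1-\alpha}{2}X_n^2+Z_n\Big]+O\Big(\frac{\ln n}{n^{3/2}}\Big), && d=5,\label{res5}\\
\omega_n&=-in\kappa+TZ_n+O\Big(\frac{\ln n}{n^{2}}\Big), && d\geq6.\label{res6}
\end{align}
\end{theorem}

\begin{proof}
Multiply Eq.~\eqref{QC} by $e^{-\omega/T}=e^{2ikh}$. The exponentials on the right become $e^{2k(x_P+ih-x_j)}$. By Eq.~\eqref{list}, $x_P+ih-x_j$ lies in $i(0,h]$, so they are bounded in $\mathcal R$. The condition therefore reads
\[
1-e^{-\omega/T}=O(|k|^{-1/2}).
\]
Every large root is then within $O(n^{-1/2})$ of a Matsubara frequency $-in\kappa$. Rouch\'e's theorem on a small circle of fixed radius about this point gives exactly one root. It is simple and depends continuously on $A$.

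Write $\omega_n=-in\kappa+T\zeta$. By Eq.~\eqref{points}, the exponential in Eq.~\eqref{QC} equals $1$ for $x_j=x_P$ and $e^{\alpha\omega/T}$ for $x_j=\bar x_P+ih$. For $d\geq6$ these are the only terms. The right side is then $O(1/n)$, so $\zeta=O(1/n)$. Substituting again gives $\zeta=Z_n+O(n^{-2}\ln n)$.

For $d=5$ the center contributes a further term, with exponential $e^{\alpha\omega/2T}$. Using $\zeta=O(n^{-1/2})$, we obtain
\[
e^\zeta-1=X_ne^{\alpha\zeta/2}+Z_n+O(n^{-3/2}\ln n).
\]
Expansion to second order in $\zeta$ gives Eq.~\eqref{res5}.
\end{proof}

The real parts are
\begin{align}
\re\omega_n&=-\frac{g\sqrt\kappa\,\cos\pi\nu}{\pi\sqrt n}\,\cos\Big(\pi n\alpha+\frac\pi4\Big)+O(n^{-1}), && d=5,\label{re5}\\
\re\omega_n&=\frac{g^2}{2\pi n}\Big[\sin\frac{\pi}{d-3}-\sin(2\pi n\alpha)\Big]+O(n^{-2}\ln n), && d\geq6.\label{re6}
\end{align}
For $d=5$ and $l=0$, $\cos\pi\nu=-1$. For $d=5$ and $l\geq1$, $\cos\pi\nu$ vanishes only at $A_l=3/[(2l+1)(2l+3)]$. At this one value, Eq.~\eqref{res5} reduces to the $Z_n$ term.

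\begin{corollary}\label{co5}
Let $d\geq5$ and let $l$ be arbitrary. If $d=5$ and $l\geq1$, assume $A_l\notin J$. Put $\Delta\alpha=\alpha(A_+)-\alpha(A_-)$.
\begin{enumerate}
\item[(i)] As $A$ traverses $J$, $\re\omega_n$ changes sign at least $n\Delta\alpha-O(1)$ times for $d=5$, and at least $2n\Delta\alpha-O(1)$ times for $d\geq6$.
\item[(ii)] If $\alpha(A)$ is irrational, the labels $n$ with $\re\omega_n>0$ have density $\frac12$ for $d=5$ and $\frac12+\frac1{d-3}$ for $d\geq6$. This holds for all but countably many $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Eq.~\eqref{dalpha}, $\alpha$ is strictly increasing. At successive extrema of the oscillating factor in Eq.~\eqref{re5} or~\eqref{re6}, the leading term alternates in sign and dominates the remainder. Counting the extrema gives (i). For irrational $\alpha$ the phases are equidistributed modulo $2\pi$, by Weyl's theorem. The leading term is positive on half of the circle for $d=5$, and on an arc of length $\pi+2\pi/p$ for $d\geq6$. This gives (ii).
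\end{proof}

A root with $\re\omega_n<0$ lies behind the cut, like the unconventional Schwarzschild modes of Ref.~\cite{Leung}. Each high overtone therefore leaves and re-enters the physical sheet many times as $A$ varies.

The oscillation is present for every $l$, although Ref.~\cite{Dong} detected it only for $l=0$. For $d\geq6$ its leading term does not depend on $l$ at all. For $d=5$ the expansion parameter $X_n$ is small only when $n\gg4g^2\cos^2(\pi\nu)/\kappa$. This scale grows exponentially with $|\nu|$ once $\nu$ is imaginary, which requires $l\geq1$. It suggests that angular momentum postpones the oscillation to higher overtones, but we have not proved a lower bound on its onset.

\section{Conclusions and discussions}\label{sec4}

We have determined all large scalar QNFs of the BH with an integrable singularity, in every dimension and for every multipole. Their behavior is decided by the sign of
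\begin{equation}
\re(x_C-x_P)=\delta\cos\frac{\pi}{d-3}.
\end{equation}
For $d=4$ it is negative, so a wave continued from the horizon meets the center before the pole of $f$. One reflection path then dominates and produces an oblique ray of overtones that do not oscillate. For $d=5$ it vanishes, and the center and the poles lie on one vertical line. The reflection paths then differ by pure phases proportional to $n\alpha(A)$, and these phases are the oscillation. For $d\geq6$ it is positive and the center drops out. Only the weak reflections at the poles remain, which lowers the amplitude from $n^{-1/2}$ to $n^{-1}$. For high overtones, this answers the question raised in Ref.~\cite{Dong}.

The results also mark a limit of the criterion of Ref.~\cite{DPS}, which associates $\re\omega_n\to0$ with a resolved singularity within the four-dimensional class studied there. For $d\geq5$ the present BH has a curvature singularity, and yet $\re\omega_n\to0$ for every $0<A<1$.

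Our statements are asymptotic in $n$, and we have not computed the label from which they become accurate. They do not give the values of the low overtones plotted in Ref.~\cite{Dong}, and our label $n$ need not coincide with the overtone index used there. The estimates are not uniform as $A\to0$ or $A\to1$. In particular, the limits $A\to0$ and $n\to\infty$ do not commute, and the crossover to $\re\omega=T\ln3$ needs a separate analysis.

\appendix
\section{Connection method}\label{app}

\subsection{Propagation along progressive paths}

Write $V=w'+w^2+Q$. We take $w=0$ and $Q=V$, except in Lemma~\ref{local}(a). Define $u$ and $v$ by
\[
\Psi=e^{kx}(u+v),\qquad \Psi'-w\Psi=k\,e^{kx}(u-v).
\]
Along a path starting at $a$, Eq.~\eqref{wave} is equivalent to
\begin{equation}\label{volt}
\begin{split}
u(x)&=u(a)+\int_a^x\Big[wv+\frac{Q}{2k}(u+v)\Big]dt,\\
v(x)&=e^{2k(a-x)}v(a)+\int_a^xe^{2k(t-x)}\Big[wu-\frac{Q}{2k}(u+v)\Big]dt .
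\end{split}
\end{equation}
The Wronskian of two solutions is
\begin{equation}\label{wr}
W[\Psi_+,\Psi_-]=\Psi_+\Psi_-'-\Psi_+'\Psi_-=2k\,e^{2kx}(v_+u_--u_+v_-).
\end{equation}

We write $\Psi\simeq e^{kx}$ at a point if $u=1+O(1/k)$ and $v=O(1/k)$ there. We call a path progressive for $e^{kx}$ if $\re[k(t-x)]\leq C$ whenever $t$ precedes $x$, with $C$ independent of $k$. On such a path the exponentials in Eq.~\eqref{volt} are bounded. Gronwall's inequality then gives the following rule: \emph{the relation $\Psi\simeq e^{kx}$ propagates along every progressive path on which $\int|V||dx|$ is bounded.} The path may start at infinity with $(u,v)=(1,0)$. The same holds for $e^{-kx}$, with $k$ replaced by $-k$.

For $\omega\in\mathcal R$, rightward horizontal paths and bounded downward segments are progressive for $e^{kx}$. Leftward horizontal paths and bounded upward segments are progressive for $e^{-kx}$.

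\subsection{Reflection at one singular point}

\begin{lemma}\label{local}
Let $V(\xi)$ be holomorphic for $0<|\xi|\leq\rho$, $|\arg\xi|<\pi$. Fix $\xi_\pm=\rho e^{\pm i\vartheta_\pm}$ with $\pi/2<\vartheta_\pm<\pi$. Let $k\to\infty$ with $\re k>0$ and $\re(k\xi_\pm)\leq-c|k|$ for some $c>0$. Suppose that $\Psi_\pm''=(k^2+V)\Psi_\pm$ and $\Psi_\pm\simeq e^{k\xi}$ at $\xi_\pm$. Put $S=W[\Psi_+,\Psi_-]/2k$.
\begin{enumerate}
\item[(a)] If $V=w'+w^2+Q$, with $w=w_0\xi^{-1/2}+w_1+O(|\xi|^{1/2})$ and $Q=O(|\xi|^{-1/2})$, then $S=-i\sqrt{2\pi}\,k^{-1/2}[w_0+O(\varepsilon)]$.
\item[(b)] If $V=V_1/\xi+O(1)$, then $S=i\pi k^{-1}[V_1+O(\varepsilon)]$.
\item[(c)] If $V=(\nu^2-\frac14)\xi^{-2}+O(|\xi|^{-1})$, then $S=-2i\cos\pi\nu+O(\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\xi_\pm$ go radially inward to $|\xi|=1/|k|$, and then along the circle to $\xi_0=1/|k|$. We evaluate Eq.~\eqref{wr} at $\xi_0$. If $t$ precedes $\xi$ on either path, then $|t|\geq|\xi|$ and, for some $c'>0$,
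\begin{equation}\label{kern}
|e^{2k(t-\xi)}|\leq Ce^{-c'|k||t-\xi|},\qquad |e^{2kt}|\leq Ce^{-c'|kt|}.
\end{equation}
Let $\mathcal C$ run from $\xi_-$ through $\xi_0$ to $\xi_+$ along these paths. Up to exponentially small terms, Hankel's formula gives
\begin{equation}\label{hankel}
\int_{\mathcal C}t^{-s}e^{2kt}dt=\frac{2\pi i\,(2k)^{s-1}}{\Gamma(s)}.
\end{equation}

(a) Since $w$ and $Q$ are integrable along the paths, $u$ and $v$ are bounded. The second equation of \eqref{volt} and the bound \eqref{kern} give $v=O(|k|^{-1}|\xi|^{-1/2})$. The first equation then gives $u=1+O(\varepsilon)$. Inserting these estimates in the second equation, we find
\[
e^{2k\xi_0}v_\pm(\xi_0)=\int_{\xi_\pm}^{\xi_0}e^{2kt}w\,dt+O(\varepsilon|k|^{-1/2}).
\]
Hence $S=-\int_{\mathcal C}e^{2kt}w\,dt+O(\varepsilon|k|^{-1/2})$. The constant $w_1$ contributes an exponentially small term, and the remainder of $w$ contributes $O(|k|^{-3/2})$. Equation~\eqref{hankel} with $s=1/2$ gives the result.

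(b) Now $|k|^{-1}\int|V||dt|=O(\varepsilon)$, so $u=1+O(\varepsilon)$ and $v=O(\varepsilon)$. Also $\int|e^{2kt}V||dt|=O(1)$. Therefore $S=(2k)^{-1}\int_{\mathcal C}e^{2kt}V\,dt+O(\varepsilon/|k|)$, and Eq.~\eqref{hankel} with $s=1$ applies.

(c) Let $F(z)=\sqrt{2z/\pi}\,K_\nu(z)$, so that $F\sim e^{-z}$ for $|\arg z|<3\pi/2$. The functions $F_\pm=F(k\xi e^{\mp i\pi})$ solve the equation with potential $V_0=(\nu^2-\frac14)\xi^{-2}$, and $F_\pm\simeq e^{k\xi}$ at $\xi_\pm$. The identity $K_\nu(ze^{i\pi})+K_\nu(ze^{-i\pi})=2\cos(\pi\nu)K_\nu(z)$ \cite{Olver} gives
\[
F_-=F_++2i\cos(\pi\nu)F(k\xi).
\]
Since $W[F_+,F(k\xi)]=-2k$, we obtain $W[F_+,F_-]/2k=-2i\cos\pi\nu$. On the two paths, $|k|^{-1}\int|V||dt|=O(1)$ and $|k|^{-1}\int|V-V_0||dt|=O(\varepsilon)$. Subtract the equations \eqref{volt} for $\Psi_\pm$ and $F_\pm$. By Gronwall's inequality their pairs $(u,v)$ are bounded and differ by $O(\varepsilon)$, which proves (c).
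\end{proof}

\subsection{Proof of Proposition~\ref{quant}}

We choose $\eta$ small and then $\rho$ small, uniformly for $A\in J$. Large frequencies in $\mathcal R$ have $\arg k\geq-\eta/2$. Outside the applications of Lemma~\ref{local}, all paths below keep a fixed distance from the singular points.

\emph{The outgoing solution.} Solve Eq.~\eqref{volt} from infinity along the ray $\arg(x-x_P)=\pi/2+\eta$. This ray is progressive for $-\eta<\arg k<\pi-\eta$, so the solution is holomorphic in that sector. For $\pi/2<\arg k<\pi-\eta$, Lemma~\ref{geom}(i) allows us to rotate the ray to the real direction in each term of the Neumann series. The solution is therefore $U$. Following the ray inward, and then moving right and down, we find $U\simeq e^{kx}$ at
\begin{equation}\label{Upts}
x_P+\rho e^{i(\pi/2+\eta)},\qquad \rho\cos\eta,\qquad \bar x_P+\rho e^{i\eta}.
\end{equation}

\emph{Frequencies near the real axis.} Suppose that $\theta=\pi/2-\arg k\leq2\eta$. Since $k$ is not real, there is an ingoing Frobenius solution $e^{-kx}[1+O(e^{2\kappa x})]$. On the half-line $x=\rho\cos\eta-te^{i\theta}$, $t\geq0$, the quantity $\re(kx)$ is constant. For small $\eta$ this half-line stays in the strip of Lemma~\ref{geom}(i) until it enters $\Pi$. The ingoing solution is thus $\simeq e^{-kx}$ at $\rho\cos\eta$, where $U\simeq e^{kx}$. The two are independent, so $\omega$ is not a QNF. From now on $\arg k<\pi/2-2\eta$.

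\emph{Auxiliary solutions.} Let $H=e^{kx}[1+O(e^{2\kappa x})]$ be the Frobenius solution that decays at the horizon. It exists for all $\re k>0$ and satisfies $H(x+ih)=q^{-1}H(x)$. Moreover, $H\simeq e^{kx}$ along horizontal half-lines coming from $-\infty$.

Put $x_0=x_N-ih$, $a_j=x_j+\rho e^{i\eta}$ and $b_j=x_j+\rho e^{-i\eta}$. The potential continues from $\Pi$ across the boundary segment between two consecutive singular points. By the local expansions at the ends of this segment, the continuation covers the adjacent rectangle of width $\rho$. We regard $a_j$ and $b_{j+1}$ as points of the rectangle above $x_j$.

For $1\leq j<N$, let $Y_j$ be the solution with the Cauchy data of $e^{-kx}$ at $a_j$. Let $Y_0$ have the Cauchy data of $e^{-kx}$ at $\bar x_P+\rho e^{i\eta}$. This point is $a_0$ for $d\geq5$, and it lies horizontally to the right of $a_0$ for $d=4$. Finally, set $Y_N(x)=qY_0(x-ih)$. Moving left and up, we obtain
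\[
Y_j\simeq e^{-kx}\ \text{ at }a_j\quad(0\leq j\leq N),\qquad
Y_j\simeq e^{-kx}\ \text{ at }b_{j+1}\quad(0\leq j<N).
\]
Since $H\simeq e^{kx}$ at $a_j$, we have $W[Y_j,H]=2k[1+O(1/k)]$. This Wronskian is exactly the same for $j=0$ and $j=N$. We may therefore rescale the $Y_j$ so that $W[Y_j,H]=2k$ for all $j$, keeping the estimates above and the relation between $Y_N$ and $Y_0$.

\emph{The exact condition.} With this normalization, in $\Pi$,
\[
Y_{j-1}-Y_j=s_jH,\qquad s_j=\frac{W[Y_j,Y_{j-1}]}{2k}.
\]
Summing over $j$ and shifting by $ih$ gives $Y_0(x+ih)=qY_0(x)+q^{-1}H(x)\sum_js_j$. Expand
\[
U=\gamma H+\sigma Y_0,\qquad \gamma=\frac{W[Y_0,U]}{2k},\qquad \sigma=\frac{W[U,H]}{2k}.
\]
Then
\[
U(x+ih)-qU(x)=q^{-1}\Big[\sigma\sum_js_j-\gamma(q^2-1)\Big]H(x).
\]
Evaluation at the last point of \eqref{Upts} gives $\gamma=1+O(1/k)\neq0$. Hence Eq.~\eqref{mono} is equivalent to Eq.~\eqref{QC}, with
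\[
S_\infty=e^{-2kx_P}\sigma/\gamma,\qquad S_j=e^{2kx_j}s_j .
\]
By construction these are holomorphic in $k$ and continuous in $A$.

\emph{The coefficients.} For $\sigma$ we apply Lemma~\ref{local}(a) with $\xi=x-x_P$ and
\[
\Psi_+=e^{-kx_P}U,\qquad \Psi_-=e^{-kx_P}H,\qquad \vartheta_+=\pi/2+\eta,\qquad \vartheta_-=\pi-\eta .
\]
The condition on $k\xi_\pm$ holds because $-\eta/2\leq\arg k<\pi/2-2\eta$. Equation~\eqref{locP} gives $\sqrt{2\pi}\,w_0=ge^{-i\pi/2p}$, and Eq.~\eqref{Sinf} follows.

For $s_j$ we take $\xi=x_j-x$ and
\[
\Psi_+=e^{kx_j}Y_{j-1},\qquad \Psi_-=e^{kx_j}Y_j,\qquad \vartheta_\pm=\pi-\eta .
\]
The points $\xi_+$ and $\xi_-$ are $b_j$ and $a_j$. The change of variable reverses the sign of the Wronskian, so $S_j=S$. At $x_j=x_P$ we have $(x-x_P)^{1/2}=-i\xi^{1/2}$. With $w=\frac{p+1}{2}\,d\ln r/d\xi$, this gives $\sqrt{2\pi}\,w_0=-ige^{-i\pi/2p}$. At $x_j=\bar x_P+ih$ the coefficient $w_0$ is the complex conjugate of this, because $r(\bar x)=\overline{r(x)}$. Lemma~\ref{local}(a) now gives the first two lines of Eq.~\eqref{Sj}. The third line follows from Eq.~\eqref{locC} and Lemma~\ref{local}(c). For $d=4$ and $l=0$ we use Eq.~\eqref{locC0} and Lemma~\ref{local}(b) with $V_1=-A^{-2}$.

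\emph{Complex $A$ for $d=4$.} With $y=r+A$ we have $f=1-1/y$ and $x=y+\ln(y-1)$, and neither involves $A$. The potential depends on $A$ only through $r=y(x)-A$, and this dependence is holomorphic. The point $x_P=i\pi$ is fixed, while $x_C=i\pi-\delta(A)$ moves slightly when $A$ becomes complex. We let $\Pi$, $a_0$, $a_1$ and $b_1$ move with it. In the estimates of $\gamma$, $\sigma$ and $s_1$, the only path whose direction changes is the segment from $\bar x_P+\rho e^{i\eta}$ to $a_0$. It remains progressive for $e^{-kx}$, since $\re(k\delta)>0$ when $|\arg\delta|<\eta$. These estimates therefore hold in a fixed complex neighborhood of $J$, where the coefficients are holomorphic in $A$. This completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Poisson} E.~Poisson and W.~Israel, \emph{Internal structure of black holes}, Phys. Rev. D \textbf{41} (1990) 1796.

\bibitem{Lukash} V.~N.~Lukash and V.~N.~Strokov, \emph{Space-times with integrable singularity}, Int. J. Mod. Phys. A \textbf{28} (2013) 1350007, arXiv:1301.5544.

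\bibitem{Casadio} R.~Casadio, A.~Giusti and J.~Ovalle, \emph{Quantum rotating black holes}, JHEP \textbf{05} (2023) 118, arXiv:2303.02713.

\bibitem{Estrada} M.~Estrada, G.~Alencar, T.~M.~Crispim and C.~R.~Muniz, \emph{New models of $d$-dimensional black holes without inner horizon and with an integrable singularity}, JCAP \textbf{06} (2024) 042, arXiv:2310.01734.

\bibitem{Berti} E.~Berti, V.~Cardoso and A.~O.~Starinets, \emph{Quasinormal modes of black holes and black branes}, Class. Quant. Grav. \textbf{26} (2009) 163001, arXiv:0905.2975.

\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, \emph{First few overtones probe the event horizon geometry}, arXiv:2209.00679.

\bibitem{Dong} Z.~Dong, D.~Zhang, G.~Fu and J.-P.~Wu, \emph{Quasinormal modes of a $d$-dimensional regular black hole featuring an integrable singularity}, Eur. Phys. J. C (2025), doi:10.1140/epjc/s10052-025-13926-3, arXiv:2412.20457.

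\bibitem{BK} E.~Berti and K.~D.~Kokkotas, \emph{Asymptotic quasinormal modes of Reissner--Nordstr\"om and Kerr black holes}, Phys. Rev. D \textbf{68} (2003) 044027, hep-th/0303029.

\bibitem{MN} L.~Motl and A.~Neitzke, \emph{Asymptotic black hole quasinormal frequencies}, Adv. Theor. Math. Phys. \textbf{7} (2003) 307, hep-th/0301173.

\bibitem{AH} N.~Andersson and C.~J.~Howls, \emph{The asymptotic quasinormal mode spectrum of non-rotating black holes}, Class. Quant. Grav. \textbf{21} (2004) 1623, gr-qc/0307020.

\bibitem{NS} J.~Nat\'ario and R.~Schiappa, \emph{On the classification of asymptotic quasinormal frequencies for $d$-dimensional black holes and quantum gravity}, Adv. Theor. Math. Phys. \textbf{8} (2004) 1001, hep-th/0411267.

\bibitem{Lan} C.~Lan and Y.-F.~Wang, \emph{Singularities of regular black holes and the monodromy method for asymptotic quasinormal modes}, Chin. Phys. C \textbf{47} (2023) 025103, arXiv:2205.05935.

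\bibitem{DPS} M.~Della Rocca, P.~Pani and A.~P.~Sanna, \emph{Can one hear the absence of a singularity?}, arXiv:2610.37028.

\bibitem{LX} X.-L.~Liu and Z.-Q.~Xiao, \emph{High-overtone Dirac quasinormal modes probe Kasner transitions and complex singularities}, arXiv:2612.15961.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974, Chapters 6 and 7.

\bibitem{Leung} P.~T.~Leung, A.~Maassen van den Brink, K.~W.~Mak and K.~Young, \emph{Unconventional gravitational excitation of a Schwarzschild black hole}, Class. Quant. Grav. \textbf{20} (2003) L217.

\end{thebibliography}

\end{document}
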